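\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Total closure up to soluble factors for\\permutation groups and compact linear groups}
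\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-closure of a finite permutation group $G$ is the largest permutation group with the same orbits as $G$ on ordered $k$-tuples. No fixed $k$ forces it to equal $G$, even when $G$ is simple. We prove that for $k\geq6$ the discrepancy is always soluble. Every finite permutation group has the same nonabelian composition factors as its $k$-closure, with the same multiplicities, and the closure is the product of $G$ and a soluble subgroup. The number $6$ is best possible. For a simple group this reduces total $k$-closure to a question about two explicit kinds of overgroup. We then extend the theorem to linear representations. There is an absolute constant $C$ such that the invariant tensors of type $(C,C)$ of any compact linear group determine the semisimple part of its identity component and the nonabelian composition factors of its group of components. Earlier results of this kind concerned subgroups of the full classical groups.
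\end{abstract}

\section{Introduction}

In his 1969 lectures, Wielandt \cite{W} proposed to study a permutation group $G$ on a finite set $\Om$ through its invariant relations. For this purpose he defined the \emph{$k$-closure} $G^{(k),\Om}$, the group of all permutations of $\Om$ that preserve every $G$-orbit on $\Om^k$. These groups form a chain
\[
G^{(1),\Om}\geq G^{(2),\Om}\geq G^{(3),\Om}\geq\cdots
\]
which eventually reaches $G$. The basic problem is to decide how much of $G$ is recovered after a fixed number of steps.

One can ask this for all actions of a group at once. A finite group $G$ is \emph{totally $k$-closed} if it equals its $k$-closure in each faithful action, and the least such $k$ is the \emph{closure number} $k(G)$. A nontrivial abelian group with $n$ invariant factors has closure number $n+1$ \cite{CP}, and exactly six nonabelian simple groups have closure number $2$ \cite{AIPT}. Freedman, Giudici and Praeger \cite{FGP} proved that $k(A_n)=n-1$. They bounded $k(G)$ by $6$ for the sporadic groups, by $7$ for the exceptional groups of Lie type, and by a linear function of the dimension for the classical groups. More recently, Gong, Yang and Zeng \cite{GYZ} found totally $3$-closed groups among the projective special linear groups.

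Closure numbers are therefore unbounded. However, the closures responsible for this, such as $S_n$ in the case of $A_n$, differ from the original group only by abelian composition factors. For primitive groups it is known that the difference must be limited: by work of Liebeck, Praeger and Saxl \cite{LPS88,PSaxl}, a primitive group has the same socle as its $6$-closure. For arbitrary actions, earlier theorems show that certain classes of groups are preserved. The $3$-closure of a soluble group is soluble \cite{OPVV}. Ponomarenko, Skresanov and Vasil'ev \cite{PSV} proved that $4$-closure preserves every class which is closed under subgroups, quotients and extensions and contains all groups with no section $A_{25}$.

Such theorems restrict the sections of the closure. They do not prevent it from having $T\times T$ as a quotient where $G$ has only $T$. This does happen for small $k$: if $T=AB$, then $T\times T$ lies in the $2$-closure of $T$ on the disjoint union of the two coset spaces. Nor do they prevent a simple group that occurs only inside a point stabiliser of $G$ from becoming a composition factor of the closure. We show that from $k=6$ onwards nothing of the kind occurs, for any group in any action.

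\begin{theorem}\label{t:perm}
Let $G$ be a permutation group on a finite set $\Om$, let $k\geq6$, and let $X=G^{(k),\Om}$. Then the following hold.
\begin{enumerate}
\item[\upshape(a)] $G$ and $X$ have the same nonabelian composition factors, with the same multiplicities. Moreover, $A\leq GB$ for each nonabelian chief factor $A/B$ of $X$.
\item[\upshape(b)] $X=GY$ for some soluble subgroup $Y$.
\item[\upshape(c)] If $G\leq H<K\leq X$ and $H$ is maximal in $K$, then $K$ induces a primitive group of affine type on the cosets of $H$.
\end{enumerate}
\end{theorem}

The bound $k\geq6$ is sharp, since the $5$-closure of $M_{24}$ on $24$ points is $S_{24}$. For simple groups the theorem identifies the only possible reasons for a large closure number. Let $b^*(G)$ denote the largest base size of a faithful primitive action of a group between $G$ and $\Aut(G)$.

\begin{corollary}\label{c:simple}
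Let $G$ be a finite nonabelian simple group.
\begin{enumerate}
\item[\upshape(a)] For $k\geq6$, we have $k(G)>k$ if and only if some group $H$ of one of the following kinds has a faithful action in which $G$ and $H$ have the same orbits on $k$-tuples:
\begin{enumerate}
\item[\upshape(i)] $H$ is almost simple with socle $G$, and $|H:G|$ is prime;
\item[\upshape(ii)] $H=V\rtimes G$, where $V$ is an irreducible, possibly trivial, $\F_pG$-module.
\end{enumerate}
\item[\upshape(b)] $k(G)\leq\max\{6,b^*(G)\}$. In particular, $k(G)\leq6$ if $G$ is an exceptional group of Lie type.
\end{enumerate}
\end{corollary}

Thus the bound $7$ in \cite{FGP} is never attained. We do not determine the exact closure numbers of the exceptional or sporadic groups, which are the subject of \cite[Questions 1 and 2]{FGP}.

Closures also make sense for linear groups, with invariant tensors in place of invariant relations. Let $V$ be a finite-dimensional complex Hilbert space and $G$ a compact subgroup of ${\rm U}(V)$. The $G$-invariant tensors in $\End(V)^{\otimes j}$ form a space whose dimension is the \emph{moment}
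\[
M_{2j}(G)=\int_G|\tr g|^{2j}\,dg,
\]
where $dg$ is the Haar probability measure. So a compact overgroup of $G$ fixes all these tensors precisely when it has the same $2j$-th moment. For a permutation representation, $M_{2j}(G)$ is the number of orbits on $2j$-tuples. We write $G^\circ$ for the identity component of $G$.

\begin{theorem}\label{t:lin}
There is an absolute constant $C$ with the following property. Let $G\leq X$ be compact subgroups of ${\rm U}(V)$ with $M_{2C}(G)=M_{2C}(X)$. Then
\begin{enumerate}
\item[\upshape(a)] $[G^\circ,G^\circ]=[X^\circ,X^\circ]$; and
\item[\upshape(b)] $G/G^\circ$ and $X/X^\circ$ have the same nonabelian composition factors, with the same multiplicities.
\end{enumerate}
\end{theorem}

The constant does not depend on $\dim V$, and $V$ may be reducible. The theorem applies in particular when $X$ is the group of all unitary maps fixing the $G$-invariant tensors in $\End(V)^{\otimes C}$. When $X$ is the full unitary, orthogonal or symplectic group, statements of this kind are used to compute monodromy groups under the name of Larsen's alternative \cite{Katz}. Guralnick and Tiep \cite{GT} proved sharp results in that case. Theorem~\ref{t:lin} allows an arbitrary group $X$, but our constant is far from sharp. Since ${\rm SL}_2(5)$ and ${\rm SU}(2)$ have the same tenth moment, we must have $C\geq6$.

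\begin{question}
What is the least admissible value of $C$ in Theorem~\ref{t:lin}? Is it $6$?
\end{question}

The main new tool is Proposition~\ref{p:two}, which says that any nonabelian simple chief factor of a permutation group can be broken by fixing just two points. Its proof passes through orbits, blocks and linear groups, as do the arguments in \cite{OPVV,PSV,XGLP}, but the number of points does not grow during the induction. This lets us reduce Theorem~\ref{t:perm} to almost simple groups, where the results of \cite{LPS88,PSaxl} apply. The passage from transitive subgroups of primitive groups to factorisations is in the spirit of \cite{LPS00}. For Theorem~\ref{t:lin} we construct, inside a tensor power of bounded degree, a permutation module that detects every nonabelian composition factor. This step uses the polynomial argument for sets with few distances from \cite{DGS}. Both theorems depend on the classification of finite simple groups.

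\section{Preliminary results about $k$-closures}

Until Section~\ref{s:lin} all groups are finite. The letter $T$ denotes a nonabelian simple group, which we identify with its group of inner automorphisms. We use freely the fact that $\Out(T)$ is soluble. The stabiliser in $X$ of a tuple $\tau$ is written $X_\tau$.

Groups $G\leq X\leq\Sym(\Om)$ are \emph{$k$-equivalent} if they have the same orbits on $\Om^k$. This holds if and only if
\begin{equation}\label{e:equiv}
X_\tau\text{ is transitive on the cosets of $G$ in $X$, for every }\tau\in\Om^k.
\end{equation}
If $k\geq2$, then $k$-equivalent groups have the same block systems on each orbit, and they induce $k$-equivalent groups on these systems; see \cite{W} or \cite[Section 2]{FGP}. We need the following part of the description of closures of primitive groups.

\begin{lemma}[{\cite[Theorem 2]{PSaxl}, \cite{LPS88}}]\label{l:PS}
Let $H\leq A\leq\Sym(\Lambda)$ be $j$-equivalent primitive groups with different socles. Then $j\leq5$. If $j\geq3$ and $A$ is almost simple, then either $H$ is $j$-transitive, or $j=3$, $|\Lambda|=15$, $H=A_7$ and $A=A_8$.
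\end{lemma}

Let $X$ be primitive on a set $\Gamma$, with nonabelian socle $N=T_1\times\cdots\times T_t$, where $T_i\cong T$. Then $X$ acts on $\{1,\dots,t\}$ by permuting the factors. For a subset $J$, let $X_J$ be its setwise stabiliser, and let $\Gamma_J$ be the set of orbits of $\prod_{i\notin J}T_i$ on $\Gamma$. We use the O'Nan--Scott Theorem in the following form; see \cite[Chapter 7]{PS}.

\begin{lemma}\label{l:ONS}
With this notation, one of the following holds for $\gamma\in\Gamma$.
\begin{enumerate}
\item[\upshape(i)] $N_\gamma$ is a direct product of nontrivial proper subgroups of the $T_i$.
\item[\upshape(ii)] $N_\gamma=1$.
\item[\upshape(iii)] There is an $X$-invariant partition of $\{1,\dots,t\}$ into parts of a common size $s\geq2$, and $N_\gamma$ is a direct product of full diagonal subgroups, one for each part.
\end{enumerate}
Let $J=\{1\}$ in cases {\upshape(i)} and {\upshape(ii)}, and let $J$ be a $2$-subset of a part in case {\upshape(iii)}. In case {\upshape(i)}, $X_J$ induces on $\Gamma_J$ an almost simple group with transitive socle $T$. In the other cases $\Gamma_J$ may be identified with $T$, so that the induced group has a normal subgroup $T\times T$ acting by left and right multiplication.
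\end{lemma}

\begin{lemma}\label{l:descend}
Let $J$ be as in Lemma~\ref{l:ONS}. If a subgroup $K$ of $X$ is transitive on $\Gamma$, then $K\cap X_J$ is transitive on $\Gamma_J$.
\end{lemma}

\begin{proof}
For $I$ in the $X$-orbit of $J$, let $M_I$ be the space of complex functions on $\Gamma$ that factor through $\Gamma_I$ and have sum zero. If $i\in I$, then $T_i$ is transitive on $\Gamma_I$, so it fixes no nonzero vector of $M_I$. The other factors act trivially on $M_I$. Hence distinct spaces $M_I$ share no irreducible $N$-constituent, and their sum is direct.

If $K\cap X_J$ is intransitive on $\Gamma_J$, then it fixes a nonzero $f\in M_J$. Add up the images of $f$ under a set of coset representatives for $K\cap X_J$ in $K$. The result is a nonzero $K$-invariant function with sum zero, so $K$ is intransitive.
\end{proof}

\section{Links between chief factors and two-point stabilisers}

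In this section $X$ is a finite group and $\varphi\colon X\to\Aut(T)$ is a homomorphism whose image contains $T$.

\begin{lemma}\label{l:S}
Among the normal subgroups of $X$ not contained in $\ker\varphi$ there is a unique smallest one, say $S$. It is perfect and $\varphi(S)=T$. If $S\leq Y\leq X$, then each normal subgroup of $Y$ either contains $S$ or lies in $\ker\varphi$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(Y)\geq T$, and that $N_1,N_2$ are normal subgroups of $Y$ not contained in $\ker\varphi$. Their images contain $T$, and hence so does the image of $[N_1,N_2]\leq N_1\cap N_2$. Taking $Y=X$ gives the first two assertions. Taking $Y=S$ shows that $S$ has a unique smallest normal subgroup not contained in $\ker\varphi$. This subgroup is normal in $X$, so it is $S$. Finally, let $S\leq Y$, and let $N\trianglelefteq Y$ with $\varphi(N)\neq1$. Then $\varphi(N\cap S)\neq1$, and so $N\cap S=S$.
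\end{proof}

Consequently, if such a subgroup $Y$ acts on a set and $S$ acts nontrivially, then $\varphi|_Y$ factors through the induced group, in which the image of $S$ plays the role of $S$. We use this without further comment.

\begin{definition}
A subgroup of $\Aut(T)$ is \emph{large} if it contains $T$, or if $T=A_m$ with $m\in\{12,24\}$ and it contains a point stabiliser $A_{m-1}$. A subgroup $H$ of $X$ is \emph{small} if $\varphi(H)$ is not large.
\end{definition}

The two alternating groups are singled out because they contain the $5$-transitive Mathieu groups. Since $T$ and $A_{m-1}$ are perfect, a subgroup $H$ is small whenever it has a small normal subgroup with soluble quotient. In particular, in any action of $X$,
\begin{equation}\label{e:four}
\text{if $X_{\alpha\beta}$ is small, $\alpha,\beta\in D$ and $|D|\leq4$, then the setwise stabiliser of $D$ is small.}
\end{equation}

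\begin{proposition}\label{p:two}
Let $X$, $\varphi$ and $S$ be as above.
\begin{enumerate}
\item[\upshape(a)] If $X$ acts on a finite set $\Om$ and $S$ acts nontrivially, then $X_{\alpha\beta}$ is small for some distinct $\alpha,\beta\in\Om$.
\item[\upshape(b)] If $V$ is an irreducible $\F_pX$-module on which $S$ acts nontrivially, then $X_v$ is small for some $v\in V$. If $p=2$ and $X$ preserves a quadratic form $Q$ on $V$, then $v$ may be chosen with $Q(v)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts by induction on the size of $\Om$ or $V$, treating (b) before (a) for each size. We may assume that the action is faithful.

\medskip
\noindent\emph{Part (b).} Call a vector $v$ \emph{good} if $X_v$ is small; a good vector is nonzero. A quadratic form in at least three variables over $\F_2$ has a nontrivial zero. So to obtain the last assertion it is enough to find a subspace of dimension at least $3$ whose nonzero vectors are all good.

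By Clifford's Theorem, $S$ acts nontrivially on an irreducible $S$-submodule $U$ of $V$. The stabiliser of a nonzero vector of $U$ preserves $U$. If $U\neq V$, we may therefore apply induction to the stabiliser of $U$. So assume that $S$ is irreducible on $V$.

\medskip
\textbf{Case 1}: \emph{$X$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_t$ with $t\geq2$.}
Then $S$ is transitive on the summands, so $t\geq5$. By induction, the stabiliser of some two summands $V_i,V_j$ is small. By \eqref{e:four}, a vector is good if its support contains $i$ and $j$ and has size at most $4$.

Suppose that $p=2$ and that $Q$ takes the value $1$ on all these vectors. Let $B$ be the polar form of $Q$, and fix $x$ with support $\{i,j\}$. Then $Q(y)=B(x,y)$ whenever $y$ is supported on at most two of the other summands. Applying this to $y_1$, $y_2$ and $y_1+y_2$, where each of $y_1,y_2$ lies in one such summand, gives $B(y_1,y_2)=0$. Thus $\bigoplus_{l\neq i,j}V_l$ is totally isotropic, and its dimension exceeds $\frac12\dim V$. So $B$ is degenerate, and $B=0$ by irreducibility. Now $Q$ is a nonzero invariant linear form on $V$, which is impossible. This completes Case~1.

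\medskip
We may now assume that $X$ is primitive on $V$. Every normal subgroup then acts homogeneously. So abelian normal subgroups are cyclic, and they are centralised by the perfect group $S$. Put $S_0=S\cap\ker\varphi$.

\medskip
\textbf{Case 2}: \emph{$S_0\leq Z(S)$.}
Here $S$ is quasisimple and $C_X(S)$ is cyclic by Schur's Lemma, so $X/S$ is soluble. Thus $v$ is good if $S_v$ is small. If $v\neq0$, then $S_v\cap Z(S)=1$ and $\varphi(S_v)\neq T$. So either every nonzero vector is good, in which case we are done, or $T=A_m$ with $m\in\{12,24\}$ and some $S_v$ is isomorphic to $A_{m-1}$.

In the latter case $S=A_m$, because the double cover of $A_m$ does not split over $A_{m-1}$. Also $V$ is a quotient of the natural permutation module, so it is the fully deleted permutation module. The vectors of $\F_p^m$ with coordinate sum zero and support in $\{1,2,3,4\}$ give a $3$-dimensional subspace of $V$. The stabiliser in $S$ of a nonzero vector of this subspace preserves a set of $2$, $3$ or $4$ coordinates. Hence all these vectors are good.

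\medskip
In the remaining cases, choose $E\trianglelefteq X$ minimal subject to $E\leq S_0$ and $E\not\leq Z(S)$. Then $E$ is nonabelian, $Z(E)=E\cap Z(S)$ is cyclic, and $\bar E=E/Z(E)$ is a chief factor of $X$. The group $S$ acts nontrivially on $\bar E$, since otherwise the Three Subgroups Lemma would give $[E,S]=1$.

Let $U$ be an irreducible $E$-submodule of $V$. It is faithful, and it is absolutely irreducible over the field $K=\End_E(U)$. For $0\neq u\in U$, the group $X_u$ preserves $U$ and acts $K$-semilinearly on it.

\medskip
\textbf{Case 3}: \emph{$\bar E$ is nonabelian.}
By minimality $E$ is perfect, so it is a central product of quasisimple groups $E_1,\dots,E_t$. Suppose that $S$ normalises each $E_l$. Being perfect, it then induces inner automorphisms on $\bar E$, so $S=EC_S(\bar E)$. Both factors lie in $S_0$ by Lemma~\ref{l:S}, a contradiction. So $S$ permutes the $E_l$ nontrivially and $t\geq5$. By induction, the intersection of the normalisers of some two factors $E_i,E_j$ is small.

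Write $U=U_1\otimes_K\dots\otimes_KU_t$, where $U_l$ is an absolutely irreducible $KE_l$-module. Let $u$ be the tensor product of a tensor of rank two in $U_i\otimes U_j$ with nonzero vectors $u_l\in U_l$, for $l\neq i,j$. The $KE_l$-submodule generated by $u$ is reducible precisely when $l\in\{i,j\}$. So $X_u$ preserves $\{E_i,E_j\}$, and $u$ is good. Letting one $u_l$ vary gives a subspace whose nonzero vectors are good. If $p=2$ it has dimension at least $3$ over $\F_2$, as $\GL_2(2)$ is soluble.

\medskip
\textbf{Case 4}: \emph{$\bar E$ is an elementary abelian $r$-group.}
By minimality $E$ is an $r$-group, and $r\neq p$. Its derived subgroup has order $r$, and commutation makes $\bar E$ a symplectic space, of dimension $2m$ say. The map $x\mapsto x^r$ for odd $r$, or $x\mapsto x^4$ for $r=2$, is a homomorphism from $E$ to the cyclic group $Z(E)$. Its kernel is not central, so it is $E$. Thus either $r$ is odd and $E$ is extraspecial of exponent $r$, or $r=2$ and $|Z(E)|\in\{2,4\}$.

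Put $q=|K|$. Then $|Z(E)|$ divides $q-1$, and $|\bar E|=r^{2m}<q^{r^m}=|U|$. By induction there is a nonzero $\bar e\in\bar E$ whose stabiliser is small. If $E$ is an extraspecial $2$-group, we choose $\bar e$ singular for the quadratic form given by squaring. In every case $\bar e$ has a preimage $e$ of order $r$.

For $0\neq u\in U$, let $J(u)\leq\bar E$ be the image of the stabiliser in $E$ of the line $Ku$. This subspace is invariant under $X_u$. As $\GL_1(r)$, $\GL_2(2)$ and $\GL_2(3)$ are soluble,
\begin{equation}\label{e:J}
\text{$u$ is good if $\bar e\in J(u)$, and either $\dim J(u)=1$, or $\dim J(u)=2$ and $r\leq3$.}
\end{equation}
Write $\bar E=P_1\perp\dots\perp P_m$, where the $P_i$ are nondegenerate planes and $\bar e\in P_1$. There is a corresponding factorisation $U=U_1\otimes_K\dots\otimes_KU_m$ with $\dim_KU_i=r$. Defining $J$ on the factors in the same way, we have $J(u_1\otimes\dots\otimes u_m)=\bigoplus_iJ(u_i)$, and $\dim J(u_i)\leq1$. Take $u_1$ to be an eigenvector of $e$, so that $J(u_1)=\langle\bar e\rangle$.

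Each of the $r+1$ subgroups of order $r$ in $P_i$ fixes at most $r$ lines of $U_i$. The total number of lines is $(q^r-1)/(q-1)$, which exceeds $r(r+1)$ unless $r=2$ and $q\in\{3,5\}$. Outside these two cases we can choose $u_i$ with $J(u_i)=0$ for every $i\geq2$, and \eqref{e:J} applies.

If $r=2$ and $q=3$, then $E$ is extraspecial. Since $D_8\circ D_8\cong Q_8\circ Q_8$, we can arrange that at most one of $P_2,\dots,P_m$ has a preimage other than $Q_8$. Elements of order $4$ have no eigenvectors over $\F_3$. So $\dim J(u)\leq2$ for $u=u_1\otimes\dots\otimes u_m$, and \eqref{e:J} applies again.

If $r=2$ and $q=5$, we group $U_2,\dots,U_m$ in pairs, with at most one left over. It suffices to find $w$ with $J(w)=0$ in the tensor product of a pair. Each of the $15$ relevant nonzero elements of $\bar E$ has two eigenspaces there, and so fixes $12$ lines. On such an eigenspace, three further cosets of commuting elements each fix two lines, and these account for all six of its lines. So a line fixed by one of the $15$ elements is fixed by exactly three of them. Hence only $60$ of the $156$ lines have $J\neq0$, and $w$ exists.

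Finally, suppose that $p=2$, so $r$ is odd. If $r\geq5$, then $q\geq8$, and the nonzero vectors of $Ku$ are good. If $r=3$, then $m\geq2$, since $S$ is perfect and acts nontrivially on $\bar E$. By \eqref{e:J} we may then replace $u_m$ by any nonzero vector of $U_m$. Either way we have the required subspace, and (b) is proved.

\medskip
\noindent\emph{Part (a).} If $S$ is intransitive, apply induction to the setwise stabiliser of a nontrivial $S$-orbit, acting on that orbit. If $S$ is transitive and $X$ is imprimitive, apply induction to a nontrivial block system. So assume that $X$ is primitive, with socle $N$.

If $N$ is abelian, then $X=N\rtimes X_\alpha$ and $\varphi(N)=1$. The result follows from (b), applied to the action of $X_\alpha$ on $N$.

Next suppose that $N$ is nonabelian and $S\leq N$. Then $S\cong T$ by Lemma~\ref{l:S}, and $\ker\varphi=C_X(S)$. If $C_X(S)=1$, then $\varphi(X_\alpha)$ does not contain $T$. So either $X_\alpha$ is small, or $T=A_m$ acts naturally and every two-point stabiliser is small. If $C_X(S)\neq1$, then $S$ is regular. Take $\beta=\alpha^x$ with $1\neq x\in S$. Then $X_{\alpha\beta}$ centralises $x$, and so it is small.

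It remains to treat the case where $N$ is nonabelian and $S\not\leq N$. We apply Lemma~\ref{l:ONS} to $X$ on $\Om$. Let $\Theta$ be the set of parts if case (iii) holds with $s\leq4$, and the set of simple factors of $N$ otherwise. The kernel of the action on $\Theta$ is soluble modulo $N$, so the perfect group $S$ acts nontrivially on $\Theta$. By induction and \eqref{e:four}, some $2$-subset $D$ of $\Theta$ has a small setwise stabiliser.

For $D'\subseteq\Theta$, let $N(D')$ be the product of the corresponding simple factors. It is enough to find $\alpha,\beta$ such that $D$ is the unique subset $D'$ of least size with $\beta\in\alpha^{N(D')}$, for then $X_{\alpha\beta}$ preserves $D$. Unless case (iii) holds with $s\geq5$, the set $\Om$ is a cartesian product indexed by $\Theta$, and we take $\alpha,\beta$ differing in exactly the coordinates in $D$. If case (iii) holds with $s\geq5$, take $\beta=\alpha^x$, where $x\in N$ has support $D$. If also $\beta=\alpha^y$, where $y\in N$ has support of size at most $2$, then $xy^{-1}\in N_\alpha$ has support of size less than $s$. Hence $y=x$, as required.
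\end{proof}

\section{$k$-closures of arbitrary permutation groups}

We first show that, once a chief factor has been broken, each further point brings in one more conjugate of the resulting subgroup.

\begin{lemma}\label{l:conj}
Let $X\leq\Sym(\Om)$, and let $\varphi\colon X\to\Aut(T)$ have image containing $T$. There is a tuple $\sigma$ of length $\ell\in\{1,2\}$ such that $R=\varphi(X_\sigma)$ has the following properties.
\begin{enumerate}
\item[\upshape(a)] $R$ does not contain $T$, and $R$ is not large if $\ell=2$.
\item[\upshape(b)] If $D$ is an intersection of $j$ conjugates of $R$ by elements of $T$, then $\varphi(X_\tau)\leq D$ for some tuple $\tau$ of length $\ell+j-1$ which contains an $X$-image of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha,\beta$ from Proposition~\ref{p:two}(a), and let the conjugating elements be $a_1,\dots,a_j$. If $\varphi(X_\alpha)$ does not contain $T$, put $\sigma=(\alpha)$ and $\tau=(\alpha^{x_1},\dots,\alpha^{x_j})$, where $\varphi(x_i)=a_i$. Otherwise the $x_i$ can be chosen in $X_\alpha$, and we put $\sigma=(\alpha,\beta)$ and $\tau=(\alpha,\beta^{x_1},\dots,\beta^{x_j})$.
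\end{proof}

The next two lemmas concern only almost simple groups.

\begin{lemma}\label{l:AS}
Let $A$ be almost simple with socle $T$, acting on a set $\Delta$ with $|\Delta|>1$ and $T$ transitive. Let $R\leq M<A$, where $A=RT$ and $M$ is maximal, and let $\Lambda$ be the set of cosets of $M$. Suppose that $j\geq3$, and that every intersection of $j$ conjugates of $R$ by elements of $T$ is transitive on $\Delta$. Then $j\leq5$ and the following hold.
\begin{enumerate}
\item[\upshape(a)] Either $A$ is $3$-transitive on $\Lambda$, or $A=A_8$ and $|\Lambda|=15$.
\item[\upshape(b)] If $j=5$, then $A=A_m$ and $M=A_{m-1}$, with $m\in\{12,24\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $A$ on $\Lambda$ is faithful and primitive, and the stabiliser of every $j$-tuple from $\Lambda$ is transitive on $\Delta$. Let $H$ be the stabiliser of a point of $\Delta$. By \eqref{e:equiv}, $H$ and $A$ are $j$-equivalent on $\Lambda$. So $H$ is primitive, and it does not contain $T$. Lemma~\ref{l:PS} gives $j\leq5$ and (a). If $j=5$, then $H$ is $5$-transitive and does not contain the alternating group. Hence $H=M_m$ with $m=|\Lambda|\in\{12,24\}$, and $A=TH=A_m$.
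\end{proof}

\begin{lemma}\label{l:pair}
Let $R_1,R_2$ be subgroups of $\Aut(T)$, neither containing $T$. Then there are positive integers $j_1,j_2$ with $j_1+j_2=4$, and subgroups $D_1,D_2$ with $T\not\subseteq D_1D_2$, such that $D_i$ is the intersection of $R_i$ with $j_i-1$ of its conjugates by elements of $T$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $T\subseteq D_1D_2$ for subgroups $D_1,D_2$ of $\Aut(T)$, and put $B=TD_1\cap TD_2$. If $d_1d_2\in T$ with $d_i\in D_i$, then $d_1,d_2\in B$. As $B=T(B\cap D_2)$, it follows that
\begin{equation}\label{e:fact}
B=(B\cap D_1)(B\cap D_2).
\end{equation}

Assume that the lemma is false, and let $A=TR_1\cap TR_2$. By the same observation we may replace $R_i$ by $R_i\cap A$, so that $A=TR_1=TR_2$. Let $\Lambda_i$ be the coset space of a maximal subgroup of $A$ containing $R_i$.

Taking $(j_1,j_2)=(3,1)$, we see that every intersection of three $T$-conjugates of $R_1$ is transitive on the cosets of $R_2$ in $A$. So $\Lambda_1$ is as in Lemma~\ref{l:AS}(a), and by symmetry so is $\Lambda_2$. The two actions are inequivalent, since $R_2$ is transitive on $\Lambda_1$ and fixes a point of $\Lambda_2$. By the classification of multiply transitive groups \cite[Section 7.7]{DM}, $T$ and the degrees $n_i=|\Lambda_i|$ are among the following.
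\[
\begin{array}{c|ccccc}
T&A_5&A_6&A_8&M_{11}&M_{12}\\ \hline
n_i&5,\,6&6,\,10&8,\,15&11,\,12&12
\end{array}
\]
Let $r$ be the largest prime dividing $|T|$. In each case both actions are $2$-transitive, $r$ divides $n_i(n_i-1)$, and $r^2$ does not divide $|A|$. Take $(j_1,j_2)=(2,2)$, and choose $D_i$ to fix two points of $\Lambda_i$. Then $D_1$ and $D_2$ have order prime to $r$, contradicting \eqref{e:fact}.
\end{proof}

\begin{proposition}\label{p:six}
Let $X\leq\Sym(\Om)$, and suppose that $X$ also acts on a set $\Gamma$, inducing a primitive group with nonabelian socle. Then $X_\tau$ is intransitive on $\Gamma$ for some $\tau\in\Om^6$.
\end{proposition}

\begin{proof}
Suppose not. Choose $J$ as in Lemma~\ref{l:ONS} for the group induced on $\Gamma$, and let $Y$ be the stabiliser of $J$ in $X$. By Lemma~\ref{l:descend},
\begin{equation}\label{e:hyp}
Y_\tau\text{ is transitive on $\Gamma_J$ for every tuple $\tau$ of at most six points of $\Om$.}
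\end{equation}

Suppose first that Lemma~\ref{l:ONS}(i) holds. The action on $\Gamma_J$ gives a homomorphism $\varphi\colon Y\to\Aut(T)$. Let $R$ and $\ell$ be as in Lemma~\ref{l:conj}. By \eqref{e:hyp}, every intersection of $7-\ell$ conjugates of $R$ by elements of $T$ is transitive on $\Gamma_J$. Lemma~\ref{l:AS}, applied to $A=RT$, shows that $\ell=2$, that $A=A_m$ with $m\in\{12,24\}$, and that $R\leq A_{m-1}$. As $R$ is not large, it is a proper subgroup of $A_{m-1}$. Now $A_{m-1}$ is transitive on $\Gamma_J$, so Lemma~\ref{l:AS}(b) applies to $R<A_{m-1}$ as well. This gives $m-1\in\{12,24\}$, a contradiction.

In the other cases, identify $\Gamma_J$ with $T$. Let $L$ be the subgroup of $Y$, of index at most $2$, that normalises both factors of the induced group $T\times T$. There are homomorphisms $\varphi_1,\varphi_2\colon L\to\Aut(T)$, with images containing $T$, such that $g\in L$ acts by
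\[
x\mapsto\varphi_1(g)^{-1}x\,\varphi_2(g).
\]
If $K\leq L$ is transitive on $\Gamma_J$, then $T\subseteq\varphi_1(K)\varphi_2(K)$. So it suffices to find a tuple $\tau$ of at most six points with $Y_\tau\leq L$ and $T\not\subseteq\varphi_1(Y_\tau)\varphi_2(Y_\tau)$. Let $\sigma$ and $R_1=\varphi_1(L_\sigma)$ be given by Lemma~\ref{l:conj} for $(L,\varphi_1)$.

\medskip
\textbf{Case 1}: \emph{$Y_\sigma\leq L$.}
Let $R_2$ be given by Lemma~\ref{l:conj} for $(L,\varphi_2)$, and choose $D_1,D_2$ by Lemma~\ref{l:pair}. There are tuples $\tau_i$ of length at most $j_i+1$ with $\varphi_i(L_{\tau_i})\leq D_i$, where $\tau_1$ contains an $L$-image of $\sigma$. Their concatenation $\tau$ has length at most $6$, and it has the required properties.

\medskip
\textbf{Case 2}: \emph{$Y_\sigma\not\leq L$.}
Put $R_2=\varphi_2(L_\sigma)$. An element $g\in Y\setminus L$ interchanges the two factors of $T\times T$. It therefore induces an automorphism $\theta_g$ of $\Aut(T)$ such that $\varphi_2(K)^{\theta_g}=\varphi_1(K)$ for every $K\leq L$ normalised by $g$. Taking $g\in Y_\sigma\setminus L$ shows that $R_2\cong R_1$ and that $R_2$ does not contain $T$. The $R_i$ are nontrivial by \eqref{e:hyp}, so neither is normalised by $T$.

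Choose $D_1,D_2$ by Lemma~\ref{l:pair}. By symmetry we may assume that, for some $a,b\in T$, either
\[
(D_1,D_2)=(R_1\cap R_1^a\cap R_1^b,\;R_2)\quad\text{or}\quad(D_1,D_2)=(R_1\cap R_1^a,\;R_2\cap R_2^b).
\]
We may also assume that $R_1^a\neq R_1$, since otherwise changing $a$ can only make $D_1$ smaller. Choose $x\in L$ inducing $(a,1)\in T\times T$, and $y\in L$ inducing $(b,1)$ or $(1,b)$ respectively. Let $\tau$ be the concatenation of $\sigma$, $\sigma^x$ and $\sigma^y$. It has length at most $6$, and $\varphi_i(L_\tau)\leq D_i$. An element $g\in Y_\tau\setminus L$ would normalise both $L_\sigma$ and $L_{\sigma^x}$, giving $R_1=R_2^{\theta_g}=R_1^a$. Hence $Y_\tau\leq L$, as required.
\end{proof}

We can now prove the results on permutation groups.

\medskip
\noindent\emph{Proof of Theorem~\ref{t:perm}.}
The groups $H$ and $K$ in (c) are $6$-equivalent. So (c) follows from \eqref{e:equiv} and Proposition~\ref{p:six}.

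In the situation of (c), let $H_0$ be the core of $H$ in $K$. Then $K/H_0$ is a split extension of an abelian group by $H/H_0$, so $H$ and $K$ have the same nonabelian composition factors. Applying this along an unrefinable chain of subgroups from $G$ to $X$ proves the first assertion of (a). Now intersect $G$ with a chief series of $X$ passing through $A/B$. Each factor of the resulting series embeds in the corresponding chief factor of $X$. The product of the orders of the nonabelian composition factors is the same for $G$ as for $X$. So the embedding is surjective for every nonabelian chief factor, and $A\leq GB$.

For (b) we use only this covering property, which passes to quotients, and argue by induction on $|X|$. Let $N$ be a minimal normal subgroup of $X$. Then $X=GY_1$, where $N\leq Y_1$ and $Y_1/N$ is soluble. If $N$ is abelian, take $Y=Y_1$. Otherwise $N\leq G$, and we let $Y$ be the normaliser in $Y_1$ of a Sylow $2$-subgroup of $N$. The Frattini argument gives $Y_1=NY$, so $X=GY$. The Odd Order Theorem shows that $Y\cap N$, and hence $Y$, is soluble.
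\hfill\qedsymbol

\medskip
\noindent\emph{Proof of Corollary~\ref{c:simple}.}
(a) The condition is clearly sufficient. Conversely, suppose that $G\neq G^{(k),\Om}$ in some faithful action, and let $H$ be a minimal overgroup of $G$ in this closure. If $G$ is core-free in $H$, then (ii) holds by Theorem~\ref{t:perm}(c). Otherwise $G$ is normal of prime index $p$. Then (i) holds if $C_H(G)=1$, and $H=C_p\times G$ if $C_H(G)\neq1$.

(b) Let $k=\max\{6,b^*(G)\}$, and suppose that $H$ acts on $\Om$ as in (a). Let $\Delta$ be a nontrivial orbit, and let $\Sigma$ be a block system in $\Delta$ on which $G$, and hence $H$, acts primitively and nontrivially.

In case (i), $H$ is faithful on $\Sigma$ and has a base of size at most $k$ there. So $H_\tau=1$ for some $\tau\in\Om^k$, contrary to \eqref{e:equiv}. In case (ii), $V$ acts trivially on $\Sigma$ by Lemma~\ref{l:PS}. Given $\alpha\in\Delta$, choose a $k$-tuple containing $\alpha$ whose blocks form a base for $G$ on $\Sigma$. Each $v\in V$ agrees on this tuple with some $g\in G$. Then $g$ fixes the base, so $g=1$ and $\alpha^v=\alpha$. Thus $V$ acts trivially on $\Om$, again a contradiction.

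Finally, $b^*(G)\leq6$ for the exceptional groups of Lie type, by the main theorem of \cite{BLS}.
\hfill\qedsymbol

\section{Closures of compact linear groups}\label{s:lin}

Let $X$ be a compact subgroup of ${\rm U}(V)$, acting on $W=\End(V)$ by conjugation. We say that a finite-dimensional $X$-module has \emph{level at most $j$} if it embeds in a direct sum of copies of $W^{\otimes j}$. Since $W$ contains the trivial module, such a module also has level at most $j+1$. The property passes to submodules, quotients, direct sums and duals, and bounds on levels add under tensor products. The hypothesis of Theorem~\ref{t:lin} says that $G$ and $X$ have the same fixed vectors in every module of level at most $C$. By considering orthogonal projections, we see that they then have the same submodules in every module of level at most $C/2$.

\begin{lemma}\label{l:root}
There is an absolute constant $s$ such that every finite nonabelian simple group $T$ has an abelian subgroup $P\neq1$ for which $T$ has at most $s$ orbits on pairs of $\Aut(T)$-conjugates of $P$.
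\end{lemma}

\begin{proof}
We may ignore finitely many groups. If $T$ is alternating, let $P$ be generated by a $3$-cycle. If $T$ is of Lie type and rank at most $8$, let $P$ be the centre of a Sylow subgroup in the defining characteristic. Its normaliser contains a Borel subgroup, so the number of orbits is at most the order of the Weyl group.

If $T$ is classical of larger rank, let $P$ be a long root subgroup. These subgroups form a single $\Aut(T)$-invariant class. The normaliser of $P$ is the parabolic subgroup stabilising an incident point--hyperplane pair in the linear case, a singular point in the unitary and symplectic cases, and a totally singular line in the orthogonal case. The number of its double cosets is bounded independently of the dimension and the field.
\end{proof}

For the rest of the paper put $c=4(s+1)$.

\begin{proposition}\label{p:perm}
Let $X\leq{\rm U}(V)$ be compact, and let $L=[X^\circ,X^\circ]$. Then $X$ has a continuous action on a finite set $\Om$, with kernel $K$ say, such that $\C\Om$ has level at most $c$ and $K/L$ is soluble.
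\end{proposition}

\begin{proof}
It is enough to find $\Om$, of level at most $c$, such that $C_K(L)$ is soluble. Indeed, we may then adjoin the set of simple ideals of $\Lie(L)$. The projections of $W$ onto their complexifications are linearly independent, so this set has level at most $2$. The new kernel normalises each simple factor of $L$. Modulo $LC_K(L)$ it embeds in the product of their outer automorphism groups, which is soluble.

If $V=\bigoplus V_i$ with each $V_i$ invariant, then $\End(V_i)\leq W$, and we take the disjoint union of sets constructed for the $V_i$. So let $V$ be irreducible. Write $V=\bigoplus U_i$, where $X$ permutes the $U_i$ transitively and the stabiliser $X_1$ of $U_1$ is primitive on $U_1$. Suppose that $\Om_1$ is a suitable nonempty set for the group induced by $X_1$ on $U_1$, and let $\Om$ be the induced $X$-set. Then $\C\Om$ embeds in a sum of copies of $\bigoplus_i\End(U_i)^{\otimes c}\leq W^{\otimes c}$. Moreover $C_K(L)$ preserves each $U_i$ and induces a soluble group on it. We may therefore assume that $X$ is irreducible and primitive.

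We may also assume that $X$ contains the group $Z$ of all unitary scalars. Every normal subgroup of $X$ acts homogeneously, so abelian normal subgroups lie in $Z$. In particular $H=C_X(L)/Z$ is finite. Its generalised Fitting subgroup $F^*(H)$ contains its own centraliser in $H$. So it suffices to construct $\Om$ in such a way that $C_K(L)$ centralises the Fitting subgroup and the components of $H$.

Let $R/Z$ be the Fitting subgroup of $H$. If $R$ had nilpotency class $n\geq3$, then $\gamma_{n-1}(R)$ would be abelian and normal in $X$, hence scalar, which is absurd. So $R$ has class at most $2$ and centre $Z$. Elements of distinct cosets of $Z$ in $R$ afford distinct characters for the conjugation action of $R$ on $W$, so they are linearly independent. The vectors $x\otimes x^{-1}$, for $xZ\in R/Z$, therefore span a permutation submodule of $W\otimes W$. We include the set $R/Z$ in $\Om$.

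By the Three Subgroups Lemma, the centre of the product of the components of $H$ has an abelian preimage in $X$. So this centre is trivial, and the components are simple. Let $T$ be one of them, and choose $P\leq T$ by Lemma~\ref{l:root}. The group $X/Z$ acts on $M=\End(W)$. For each $X$-conjugate $P'$ of $P$, let
\[
w(P')=\frac1{|P'|}\sum_{x\in P'}x\ \in\End(M)
\]
be the orthogonal projection onto the fixed space of $P'$. These projections form a finite $X$-orbit $\Om_T$ in the module $\End(M)$, which has level at most $4$.

We claim that $T$ acts nontrivially on $\Om_T$. Otherwise the fixed space of $P$ in $M$ is $T$-invariant, and so it is fixed pointwise by $\langle P^T\rangle=T$. Then $P$ and $T$ have the same commutant in $\End(W)$, so they generate the same algebra. This is impossible, since $P$ is abelian and $T$ acts faithfully on $W$.

Consider the inner products $\tr(w(P')w(P''))$. If $P'$ and $P''$ lie in the same component, there are at most $s$ possible values, by the choice of $P$. The preimage of the product of the components acts homogeneously on $V$, with an irreducible constituent that is a tensor product over the components. So for $x',x''$ in different components, the traces on $M$ satisfy
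\[
\tr(x'x'')=\tr(x')\tr(x'')/\dim M.
\]
Thus subgroups in different components contribute just one further value. Let $a_1,\dots,a_d$, where $d\leq s+1$, be the inner products of distinct members of $\Om_T$. As all members have the same norm, the function
\[
u\mapsto\prod_{i=1}^d\bigl(\tr(uw)-a_i\bigr)
\]
on $\Om_T$ is a nonzero multiple of the characteristic function of $w\in\Om_T$. Hence $\C\Om_T$ is a quotient of the space of polynomials of degree at most $s+1$ on $\End(M)$, and it has level at most $c$.

Include $\Om_T$ in $\Om$ for every component $T$. Then $C_K(L)/Z$ is a normal subgroup of $H$ containing no component, so it centralises all the components. It also centralises $R/Z$, and the proof is complete.
\end{proof}

We can now complete the proof of our last theorem.

\medskip
\noindent\emph{Proof of Theorem~\ref{t:lin}.}
We show that $C=6c$ suffices.

(a) The complexification of $\Lie(G)$ is a $G$-submodule of $W$, and hence an $X$-submodule. So $\Lie(G)$ is an ideal of $\Lie(X)$. Suppose that it does not contain some simple ideal $\s$. Then $G^\circ$ centralises $\s$. Let $Y$ and $F$ be the groups induced on $U=\s\otimes\C$ by $N_X(\s)$ and $N_G(\s)$ respectively. Then $F$ is finite, $Y^\circ$ is irreducible on $U$, and $Y/Y^\circ$ is soluble.

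The direct sum of the spaces $(U')^{\otimes C}$, as $U'$ runs over the $X$-conjugates of $U$, is a submodule of $W^{\otimes C}$. If $F$ fixes a vector of $U^{\otimes C}$, then the sum of its distinct $G$-translates is fixed by $G$, and hence by $X$. So $Y$ fixes the original vector. As $U$ is self-dual, $F$ and $Y$ have the same fixed vectors in every $Y$-module of level at most $3c$, where levels are now taken with respect to $U$. In particular $F$ is irreducible on $U$, so $F\neq1$.

Suppose that a $Y$-module of level at most $c$ has an $F$-submodule isomorphic to a permutation module $\C\Om$. This submodule is $Y$-invariant. Pointwise multiplication $\C\Om\otimes\C\Om\to\C\Om$ is $F$-equivariant, so it is $Y$-equivariant. Hence $Y$ permutes the primitive idempotents of $\C\Om$, and $Y^\circ$ acts trivially on this submodule.

Apply this to the set provided by Proposition~\ref{p:perm} for the finite group $F$. It follows that $F\cap Y^\circ$, and hence $F$, is soluble. Let $A\neq1$ be an abelian normal subgroup of $F$. The projections onto the common eigenspaces of $A$ span a permutation module for $F$ inside $\End(U)$, so they commute with $Y^\circ$. By irreducibility there is only one eigenspace, and $A$ consists of scalars. But the only scalar automorphism of the Lie algebra $U$ is the identity. This contradiction shows that $G^\circ$ contains $L=[X^\circ,X^\circ]$, which proves (a).

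(b) Let $\Om$ and $K$ be given by Proposition~\ref{p:perm} for $X$. The module $\C[\Om^6]$ has level at most $6c$, so the permutation groups $G^\Om$ and $X^\Om$ are $6$-equivalent. By Theorem~\ref{t:perm} they have the same nonabelian composition factors, with multiplicities. By (a) we have $L\leq G^\circ\leq X^\circ\leq K$, and $K/L$ is soluble. Thus $G/G^\circ$ and $X/X^\circ$ are extensions of soluble groups by $G^\Om$ and $X^\Om$ respectively, and (b) follows.
\hfill\qedsymbol

\end{document}
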